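# The operations of a single Lebesgue space: classification and axiomatisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini determined the operations $\mathbb R^I\to\mathbb R$ under which all spaces $L^p(\mu)$ are closed simultaneously, and axiomatised the variety they define. We solve both problems for each single space $L^p(\mu)$, where $\mu$ is an arbitrary measure and $0<p\le\infty$. For $p<\infty$ there is a dichotomy. If the range of $\mu$ has bounded multiplicative gaps, the operations form one of six classes, do not depend on $p$, and have a finite equational presentation. Otherwise they determine $p$, and the least number of generators is exactly the cofinality of the Lebesgue null ideal. Continuum many classes occur. We also determine exactly which quasi-Banach function spaces satisfy Abbadini's characterisation.

## 1. Introduction

### 1.1 Setting

An *operation* is a function $\tau:\mathbb R^I\to\mathbb R$, with $I$ any set, that is measurable for the product $\sigma$-algebra. These are exactly the functions that preserve measurability, and each depends on only countably many coordinates [A, Theorem 3.3, Proposition 3.5]. So operations act on almost-everywhere classes of functions, and in proofs we may take $I=\mathbb N=\{0,1,\dots\}$.

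For a space $X$ of such classes, let $\operatorname{Op}(X)$ consist of the operations $\tau$ such that $\tau((f_i)_i)\in X$ whenever all $f_i\in X$.

For finite $J\subseteq I$ put $|x|_J=\sum_{j\in J}|x_j|$, and write $|x|_n=\sum_{j<n}|x_j|$. We use the following classes, in which $J$, $C\ge0$ and $\delta>0$ may depend on $\tau$.

- $\mathcal L$: $|\tau(x)|\le C|x|_J$ for all $x$.
- $\mathcal A$: $|\tau(x)|\le C(1+|x|_J)$ for all $x$.
- $\mathcal L_{\rm loc}$: $|\tau(x)|\le C|x|_J$ whenever $|x|_J\le\delta$.
- $\mathcal B$: $\tau$ is bounded on every box $\prod_i[-M_i,M_i]$.
- $\mathcal M$: all operations.

A superscript $0$ adds the requirement $\tau(0)=0$. An operation on $\mathbb R^I$ is *generated* by a set $\mathcal G$ of operations if it lies in the smallest set of functions on $\mathbb R^I$ that contains the projections and is closed under $\mathcal G$.

### 1.2 Previous results

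Abbadini [A] proved the following.

1. For $1\le p<\infty$, the intersection of $\operatorname{Op}(L^p(\mu))$ over all measures is $\mathcal L$, and over all finite measures it is $\mathcal A$ (Theorems 2.1, 2.2). For $p=\infty$ it is $\mathcal B$ (Appendix).
2. A single measure gives $\mathcal L$ if it is *partitionable*, meaning that every nonnegative sequence is the sequence of measures of some disjoint sets. There is a similar sufficient condition for $\mathcal A$ (Lemmas 4.8, 5.6).
3. $\mathcal L$ is generated by the Riesz space operations, the truncation $\bar x=x\wedge1$, and
$$T(y;x_0,x_1,\dots)=\sup_n\,(x_n\wedge y).$$
Adding the constant $1$ generates $\mathcal A$ (Theorems 2.3, 2.4).
4. With these operations, $\mathbb R$ generates the variety of Dedekind $\sigma$-complete Riesz spaces with a truncation in the sense of Ball [Ba], respectively with a weak unit. Both varieties are finitely axiomatised over the theory of Riesz spaces. The weak unit case first appeared in [A′].

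In finite arity there is also the classical theory of superposition operators. Acting conditions go back to Krasnosel'skii and Vainberg for nonatomic measures, and to Dedagich and Zabreiko [DZ] for $\ell^p$. See [AZ] for $\sigma$-finite measures with atoms, and for ideal and symmetric spaces. For general $L^p$ spaces, those conditions involve an auxiliary function on the measure space. In finite arity and for $\sigma$-finite $\mu$, Theorem 1 below is an intrinsic form of them for autonomous maps. No novelty is claimed for finite-arity growth conditions on the classical spaces. Our necessity proofs use the gliding hump method of that theory and of [A].

### 1.3 New results

An *ideal space* over a measure space $(\Omega,\mathcal F,\mu)$ is a quasi-Banach space $X\subseteq L^0(\mu)$ such that $g\in X$, $f\in L^0(\mu)$ and $|f|\le|g|$ imply $f\in X$ and $\|f\|\le\|g\|$. Its *set of scales* is
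$$K(X)=\{\lfloor\log_2\|1_A\|\rfloor:\ 1_A\in X,\ \mu(A)>0\}\subseteq\mathbb Z .$$
Put $K_p(\mu)=K(L^p(\mu))$. This depends only on $p$ and the range of $\mu$.

Write $K\preceq K'$ if, for some $d$, all but finitely many points of $K$ lie within distance $d$ of a point of $K'$. Write $K\approx K'$ if $K\preceq K'\preceq K$.

**Theorem 1 (criterion).** *Let $\mu$ be any measure and $0<p<\infty$. An operation $\tau:\mathbb R^I\to\mathbb R$ belongs to $\operatorname{Op}(L^p(\mu))$ if and only if both of the following hold.*

(i) *$\mu(\Omega)<\infty$ or $\tau(0)=0$.*

(ii) *With $K=K_p(\mu)$, there are a finite $J\subseteq I$, a constant $C\ge 0$ and $b\in\ell^p(K)_+$ such that*
$$|\tau(x)|\wedge2^{-k}\ \le\ 2^{-k}b_k+C|x|_J\qquad(x\in\mathbb R^I,\ k\in K).\tag{$*$}$$

Call $\mu$ *tame* if the set $\{\log\mu(A):0<\mu(A)<\infty\}$ has bounded gaps. This means that the intervals inside its convex hull which miss it have bounded length. Otherwise call $\mu$ *wild*.

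For any $p<\infty$, tameness says that consecutive elements of $K_p(\mu)$ have bounded differences. Then $K_p(\mu)\approx\emptyset$, $-\mathbb N$, $\mathbb N$ or $\mathbb Z$, and the case does not depend on $p$. Geometric distributions are tame. Poisson distributions are wild.

**Theorem 2 (classification).** *Let $0<p,q<\infty$.*

(a) *For tame $\mu$, the class $\operatorname{Op}(L^p(\mu))$ is as follows.*

| $K_p(\mu)\approx$ | $\mu$ finite | $\mu$ infinite |
|---|---|---|
| $\emptyset$ | $\mathcal M$ | $\mathcal M^0$ |
| $-\mathbb N$ | $\mathcal A$ | $\mathcal A^0$ |
| $\mathbb N$ | impossible | $\mathcal L_{\rm loc}$ |
| $\mathbb Z$ | impossible | $\mathcal L$ |

(b) *$\operatorname{Op}(L^p(\mu))=\operatorname{Op}(L^q(\nu))$ if and only if $\mu,\nu$ are both finite or both infinite, $K_p(\mu)\approx K_q(\nu)$, and either $p=q$ or $\mu$ is tame.*

(c) *For each $p$, exactly $2^{\aleph_0}$ classes occur, already for probability measures on $\mathbb N$.*

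(d) *$\operatorname{Op}(L^\infty(\mu))$ is $\mathcal B$ if there are infinitely many disjoint sets of positive measure, and is $\mathcal M$ otherwise.*

Call $0,\ +,\ -,\ \vee,\ x/2,\ \bar x,\ T$ the *basic operations*. Let $\operatorname{cof}(\mathcal N)$ be the least size of a family of Lebesgue null sets such that every null set is contained in one of them. It satisfies $\aleph_1\le\operatorname{cof}(\mathcal N)\le2^{\aleph_0}$.

**Theorem 3 (generators and equations).** *Let $X=L^p(\mu)$ with $0<p\le\infty$. Let $\Sigma$ consist of the basic operations, together with the constant $1$ if $1\in X$.*

(a) *If $\mu$ is tame or $p=\infty$, then $\operatorname{Op}(X)$ is generated by $\Sigma$ and at most one further operation. The variety generated by $\mathbb R$ in this finite signature is defined by finitely many equations.*

(b) *If $\mu$ is wild and $p<\infty$, the least size of a generating set of $\operatorname{Op}(X)$ is exactly $\operatorname{cof}(\mathcal N)$. One can take $\Sigma$, at most one further infinitary operation, and $\operatorname{cof}(\mathcal N)$ unary operations. The variety generated by $\mathbb R$ is then defined by finitely many equations together with one for each of these unary operations.*

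(c) *In both cases the free algebra on $I$ consists of the $I$-ary members of $\operatorname{Op}(X)$. The variety is also generated by $X$ if $X\neq0$. It is a full subcategory of the Dedekind $\sigma$-complete truncated Riesz spaces, or of those with weak unit if $1\in X$.*

**Theorem 4 (exact scope of Abbadini's characterisation).** *For every ideal space $X$ over any measure space,*
$$\operatorname{Op}(X)=\mathcal L\iff K(X)\approx\mathbb Z,$$
$$\operatorname{Op}(X)=\mathcal A\iff 1\in X\text{ and }K(X)\approx-\mathbb N .$$

Theorem 4 assumes no convexity, order continuity or rearrangement invariance. Even for $L^p$, it replaces partitionability by a strictly weaker condition that is also necessary. For example, the measure on $\mathbb Z$ with masses $3^n$ gives $\mathcal L$, although it has no set of measure $2$.

Abbadini's two varieties correspond to the entries $\mathcal L$ and $\mathcal A$ of the table. To my knowledge, Theorem 1 in arbitrary arity, the classification, the dichotomy of Theorem 3, and Theorem 4 are new. Sections 2–4 are self-contained. Sections 5 and 6 use result 3 above, the Loomis–Sikorski theorems of [A], and the Bartoszyński–Fremlin description of $\operatorname{cof}(\mathcal N)$. The last two are stated where they are needed.

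## 2. Ideal spaces: proof of Theorem 4

Let $X$ be an ideal space, and fix $\kappa\ge1$ with $\|f+g\|\le\kappa(\|f\|+\|g\|)$.

**Lemma 5.**

(a) *If $0\le f_n\in X$ and $\sum_{n\ge1}\kappa^n\|f_n\|<\infty$, then the pointwise sum $f=\sum_{n\ge1} f_n$ lies in $X$, and $\|f\|\le\kappa\sum_{n\ge1}\kappa^n\|f_n\|$.*

(b) *There is an integer $m\ge1$ with the following property. If distinct elements of $K'\subseteq K(X)$ differ by at least $m$, then there are disjoint sets $A_k$, $k\in K'$, with*
$$2^k/(2\kappa)\le\|1_{A_k}\|<2^{k+1}.$$

*Proof.* (a) We have $\|\sum_{n=r}^sf_n\|\le\sum_{n=r}^s\kappa^n\|f_n\|$. So the partial sums $g_n$ converge to some $g\in X$ with $\|g\|\le\kappa\sum\kappa^n\|f_n\|$. For $n\ge r$ we have $(g_r-g)^+\le|g_n-g|$. Letting $n\to\infty$ gives $g_r\le g$. Thus $0\le f\le g$.

(b) Choose $m$ with $\kappa\sum_{i\ge1}\kappa^i2^{1-im}\le1/(2\kappa)$. For $k\in K'$ choose $B_k$ with $2^k\le\|1_{B_k}\|<2^{k+1}$. Put
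$$U_k=\bigcup\{B_l:l\in K',\ l<k\},\qquad A_k=B_k\setminus U_k .$$
The $i$-th largest index in this union is at most $k-im$. So (a) gives $\|1_{U_k}\|\le2^k/(2\kappa)$. Hence $2^k\le\kappa\|1_{A_k}\|+2^{k-1}$. ∎

**Lemma 6.** *If $\tau:\mathbb R^{\mathbb N}\to\mathbb R$ lies in $\operatorname{Op}(X)$, there is an integer $N\ge1$ such that, for all but finitely many $k\in K(X)$,*
$$|x|_N\le2^{-k}/N\ \Longrightarrow\ |\tau(x)|\le N2^{-k}.\tag{1}$$

*Proof.* Suppose not, and put $N_n=\lceil(2\kappa)^n\rceil$ for $n\ge1$. We can choose $k_n\in K(X)$, at mutual distances at least $m$, and points $x^n$ with
$$|x^n|_{N_n}\le2^{-k_n}/N_n,\qquad|\tau(x^n)|>N_n2^{-k_n}.$$
Take $A_{k_n}$ from Lemma 5(b), and let $f_j=\sum_nx^n_j1_{A_{k_n}}$. For $n>j$ we have $\kappa^n\|x_j^n1_{A_{k_n}}\|\le2^{1-n}$, so $f_j\in X$ by Lemma 5(a). Then $\tau(f)\in X$. But $\|\tau(f)\|\ge N_n/(2\kappa)$ for every $n$, a contradiction. ∎

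**Lemma 7.** *Suppose $E\preceq K(X)$, where $E$ is $\mathbb Z$, $\mathbb N$ or $-\mathbb N$. Then $\operatorname{Op}(X)$ is contained in $\mathcal L$, $\mathcal L_{\rm loc}$ or $\mathcal A$, respectively.*

*Proof.* Take $\tau$ and $N$ as in Lemma 6. For $d$ large enough, every $e\in E$ lies within $d$ of some $k$ satisfying (1). With $M=2^dN$ we obtain
$$M|x|_N\le2^{-e}\ \Longrightarrow\ |\tau(x)|\le M2^{-e}\qquad(e\in E).$$

Let $E=\mathbb Z$. If $|x|_N>0$, let $2^{-e}$ be the least power of two that is at least $M|x|_N$. This gives $|\tau(x)|\le2M^2|x|_N$. If $|x|_N=0$, letting $e\to\infty$ gives $\tau(x)=0$.

For $E=\mathbb N$, the same argument applies whenever $M|x|_N\le1$. For $E=-\mathbb N$, use $1+|x|_N$ in place of $|x|_N$. ∎

**Lemma 8.** *Let $X,Y$ be ideal spaces, possibly over different measure spaces. If $\operatorname{Op}(X)\subseteq\operatorname{Op}(Y)$, then $K(Y)\preceq K(X)$.*

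*Proof.* Suppose $K(Y)\not\preceq K(X)$. Fix an integer $r$ with $2^r\ge2\kappa$, where $\kappa$ is the constant of $X$. Choose distinct $k_n\in K(Y)$, $n\ge1$, such that the numbers $k_n+n$ are distinct and
$$\operatorname{dist}(k_n,K(X))\ge(r+2)n.$$
Define a unary operation by $\tau(2^{-k_n-n})=2^{-k_n+n}$, and $\tau=0$ elsewhere. By Lemma 6, $\tau\notin\operatorname{Op}(Y)$.

Let $f\in X$ and $A_n=\{f=2^{-k_n-n}\}$. Then $1_{A_n}\in X$, and for large $n$,
$$\|1_{A_n}\|\le2^{k_n+n}\|f\|<2^{k_n+2n}.$$
By the choice of $k_n$, this forces $\|1_{A_n}\|<2^{k_n-(r+2)n+1}$. Hence $\kappa^n\|\tau(f)1_{A_n}\|\le2^{1-n}$ for large $n$, and $\tau(f)\in X$ by Lemma 5(a). So $\tau\in\operatorname{Op}(X)\setminus\operatorname{Op}(Y)$. ∎

**Proof of Theorem 4.** By the ideal property, $\mathcal L\subseteq\operatorname{Op}(X)$, and $\mathcal A\subseteq\operatorname{Op}(X)$ if and only if $1\in X$. Lemma 7 therefore gives both implications from right to left.

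In particular $\operatorname{Op}(L^1(\mathbb R))=\mathcal L$ and $\operatorname{Op}(L^1[0,1])=\mathcal A$. The sets of scales of these two spaces are $\mathbb Z$ and $-\mathbb N$. Lemma 8, applied in both directions, gives the converses. ∎

For example, let $X\ne0$ be any rearrangement-invariant ideal space on $(0,\infty)$, and let $\varphi(t)=\|1_{(0,t)}\|$. Since $\varphi(t)\le\varphi(2t)\le2\kappa\varphi(t)$, we get $\operatorname{Op}(X)=\mathcal L$ exactly when $\varphi(0+)=0$ and $\varphi(\infty)=\infty$.

## 3. Proof of Theorem 1

Take $I=\mathbb N$ and $K=K_p(\mu)$.

### Sufficiency

Let $f_j\in L^p(\mu)$, and put
$$g=C\sum_{j\in J}|f_j|,\qquad h=|\tau(f)|,\qquad u=h\,1_{\{h>2g\}},\qquad\lambda(s)=\mu\{u>s\}.$$
Since $h\le2g+u$, it suffices to show $u\in L^p(\mu)$.

Call $k\in K$ *good* if $b_k<1/2$ and $\mu\{2g>2^{-k}\}<2^{kp}$. By dominated convergence, $t^p\mu\{2g>t\}\to0$ both as $t\to0$ and as $t\to\infty$. So all but finitely many $k\in K$ are good.

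Let $k$ be good. At a point where $u>0$ and $2g\le2^{-k}$, we have $g\le\frac12(h\wedge2^{-k})$. Then $(*)$ gives $h\wedge2^{-k}\le2^{1-k}b_k<2^{-k}$, so $u\le2^{1-k}b_k$ at that point. Consequently
$$\lambda(s)<2^{kp}\quad\text{whenever $k$ is good and }s\ge2^{1-k}b_k.\tag{2}$$

Next we show that $\lambda(s)<\infty$ for all $s>0$. This is clear if $\mu$ is finite, and it follows from (2) if $K$ is unbounded above. In the remaining case, the sets of finite measure have bounded measure, so every $\sigma$-finite set has finite measure. Also $\tau(0)=0$, so $\{u>0\}$ lies in the $\sigma$-finite set $\bigcup_j\{f_j\ne0\}$. This proves the claim.

Since $u$ is finite-valued, it follows that $\lambda(s)\to0$ as $s\to\infty$. So the sets
$$S_k=\{s>0:\ 2^{kp}\le\lambda(s)<2^{(k+1)p}\},\qquad k\in K,$$
are bounded. By the definition of $K$, they partition $\{s>0:\lambda(s)>0\}$. Hence
$$\int u^p\,d\mu=\sum_{k\in K}\int_{S_k}ps^{p-1}\lambda(s)\,ds,$$
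and every term is finite. For good $k$, (2) gives $S_k\subseteq(0,2^{1-k}b_k)$, so the $k$-th term is at most $4^pb_k^p$. The sum therefore converges.

### Necessity

Taking all $f_j=0$ gives (i). Suppose (ii) fails.

Put $v_k(x)=(2^k|\tau(x)|)\wedge1$. Call $x$ *$(n,k)$-admissible* if $2^{n+k}|x|_n\le v_k(x)$. The point $0$ is always admissible. Let
$$e_n(k)=\sup\{v_k(x):x\text{ is $(n,k)$-admissible}\}\in[0,1].$$
Every $x$, admissible or not, satisfies $v_k(x)\le e_n(k)+2^{n+k}|x|_n$. This is $(*)$ with $b=e_n$ and $C=2^n$. Since (ii) fails,
$$\sum_{k\in K}e_n(k)^p=\infty\quad\text{for every }n.$$

Take $\kappa$ and $m$ from Lemma 5 for $L^p(\mu)$, and split $K$ into residue classes modulo $m$. As $e_n(k)$ is nonincreasing in $n$, there is one class $K'$ on which the sum diverges for every $n$. So there are disjoint finite sets $K_n\subseteq K'$ with
$$1\le\sum_{k\in K_n}e_n(k)^p\le2 .$$
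For $k\in K_n$ choose an $(n,k)$-admissible point $x^k$ with $v_k(x^k)\ge e_n(k)/2$. Then
$$|x^k|_n\le2^{-n-k}e_n(k),\qquad|\tau(x^k)|\ge2^{-k-1}e_n(k).$$

Take the disjoint sets $A_k$ of Lemma 5(b), and let $f_j=\sum_n\sum_{k\in K_n}x_j^k1_{A_k}$. Each block $K_n$ contributes a finite amount to $\int|f_j|^p\,d\mu$. For $n>j$ this amount is at most $2\cdot2^{(1-n)p}$. So $f_j\in L^p(\mu)$.

On the other hand, every block contributes at least $(4\kappa)^{-p}$ to $\int|\tau(f)|^p\,d\mu$. Thus $\tau(f)\notin L^p(\mu)$. ∎

## 4. Proof of Theorem 2

For $K\subseteq\mathbb Z$, let $\mathcal C(K,p)$ be the class of operations that satisfy $(*)$ for some $J$, $C$ and $b\in\ell^p(K)_+$. We call $b$ a *witness*.

**Lemma 9.** *If $K\preceq K'$, then $\mathcal C(K',p)\subseteq\mathcal C(K,p)$. Moreover,*
$$\mathcal M=\mathcal C(\emptyset,p),\quad\mathcal A\subseteq\mathcal C(-\mathbb N,p),\quad\mathcal L_{\rm loc}\subseteq\mathcal C(\mathbb N,p),\quad\mathcal L\subseteq\mathcal C(\mathbb Z,p).$$

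*Proof.* Suppose $(*)$ holds on $K'$. If $k'\in K'$ and $|k-k'|\le d$, then
$$|\tau(x)|\wedge2^{-k}\le2^d\big(|\tau(x)|\wedge2^{-k'}\big)\le2^{-k}4^db_{k'}+2^dC|x|_J .$$
Each $k'$ serves at most $2d+1$ values of $k$, so the new coefficients are $p$-summable. For the finitely many remaining $k\in K$, use the coefficient $1$.

For $\mathcal A$, take $b_k=C2^k$ for $k\le0$. For $\mathcal L$, take $b=0$. A member of $\mathcal L_{\rm loc}$ satisfies $|\tau(x)|\wedge1\le\max(C,1/\delta)|x|_J$, so again $b=0$ works. ∎

Suppose now that $K$ has unbounded gaps. Choose pairs $k_n<l_n$, $n\ge1$, of consecutive elements of $K$, with $l_n-k_n$ strictly increasing. Then $l_n-k_n\ge n$, the $k_n$ are distinct, and the $l_n$ are distinct. For a sequence $a=(a_n)$ in $[0,1]$, define a unary operation by
$$\tau_a(2^{-l_n})=a_n2^{-k_n},\qquad\tau_a=0\text{ elsewhere}.$$

**Lemma 10.** *For $0<r<\infty$, we have $\tau_a\in\mathcal C(K,r)$ if and only if $a\in\ell^r$. If $\tau_a$ satisfies $(*)$ with $b$ and $C$, then*
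$$a_n\le b_{k_n}+C2^{-n}\quad\text{for all }n.\tag{3}$$

*Proof.* Taking $x=2^{-l_n}$ and $k=k_n$ in $(*)$ gives (3), and hence the "only if" part.

Let $a\in\ell^r$, and put $b_k=\sup\{a_n2^{k-k_n}:k_n\ge k\}$, with $\sup\emptyset=0$. Then $\sum_k b_k^r\le(1-2^{-r})^{-1}\sum_n a_n^r$. Let $x=2^{-l_n}$ and $k\in K$. If $k\ge l_n$, then $2^{-k}\le x$. Otherwise $k\le k_n$, and then $\tau_a(x)\le2^{-k}b_k$. So $(*)$ holds with $C=1$. ∎

**Proof of Theorem 2.**

(a) By Theorem 1 and Lemma 9, the listed class is contained in $\operatorname{Op}(L^p(\mu))$. Lemma 7 and Theorem 1(i) give the reverse inclusion. This argument uses only the $\approx$-class of $K_p(\mu)$ and whether $\mu$ is finite.

(b) The conditions suffice by Theorem 1 and Lemma 9 when $p=q$, and by the proof of (a) when $\mu$ is tame.

Conversely, suppose the two classes are equal. The constant $1$ detects whether the measure is finite, and Lemma 8 gives $K:=K_p(\mu)\approx K_q(\nu)$. Let $\mu$ be wild. By Theorem 1 and Lemmas 9 and 10, $\tau_a$ belongs to the first class exactly when $a\in\ell^p$, and to the second exactly when $a\in\ell^q$. So $p=q$.

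(c) Theorem 1 shows that there are at most $2^{\aleph_0}$ classes. For infinite $D\subseteq\mathbb N$, let $\mu_D$ be the probability measure concentrated on $D$ with masses proportional to $2^{-p2^n}$. The measure of a nonempty subset of $D$ is comparable to the mass of its least element. Hence $K_p(\mu_D)\approx\{-2^n:n\in D\}$. By (b), $D$ and $D'$ give the same class exactly when their symmetric difference is finite.

(d) Countably many members of $L^\infty(\mu)$ take values in a common box outside a null set. So $\mathcal B\subseteq\operatorname{Op}(L^\infty(\mu))$.

Suppose there are disjoint sets $A_0,A_1,\dots$ of positive measure, and let $\tau\notin\mathcal B$. Choose points $x^n$ in a box with $|\tau(x^n)|\to\infty$. The functions $f_j=\sum_n x^n_j1_{A_n}$ are bounded, but $\tau(f)\notin L^\infty(\mu)$.

If there are no such sets, then for each measurable $f$ only finitely many of the sets $\{n\le|f|<n+1\}$ have positive measure. So $L^\infty(\mu)=L^0(\mu)$. ∎

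## 5. Generators

The basic operations generate all scalar multiplications. Indeed, let $\lambda>0$, let $m\ge\lambda$ be an integer, and let nonnegative dyadic rationals $q_n$ increase to $\lambda$. Then
$$\lambda x^+=T(mx^+;q_0x^+,q_1x^+,\dots),\qquad \lambda x=\lambda x^+-\lambda(-x)^+.$$
By result 3 of §1.2, the basic operations therefore generate exactly $\mathcal L$.

We shall use the following *domination principle*. If $g$ is generated by a set containing the basic operations, then so is every operation $\sigma$ with $|\sigma|\le g$. This holds because
$$\sigma(x)=\theta(g(x),x),\quad\text{where }\ \theta(y,x)=\sigma(x)1_{\{|\sigma(x)|\le|y|\}}\ \text{ lies in }\mathcal L.\tag{4}$$

### 5.1 The extra operation for $p<\infty$

Let $X=L^p(\mu)$ and $K=K_p(\mu)$. Define a binary operation $\rho\in\mathcal L$ as follows.

| Case | $K$ is | $\rho(y,x)$ |
|---|---|---|
| I | unbounded in both directions | $0$ |
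| II | bounded above, but not below | $(x\wedge1)\vee(-1)$ |
| III | bounded below, but not above | $x\,1_{\{y>1\}}$ |
| IV | finite | $x$ |

Let $F(y;x_0,x_1,\dots)$ be the first nonzero term of the sequence $(\rho(y,x_n))_n$, or $0$ if there is none. In Case I we have $F=0$, and $F$ can be omitted.

We have $F(0)=0$. In Case II, $F\in\mathcal A$ and $K\preceq-\mathbb N$. In Case III, $F\in\mathcal L_{\rm loc}$ and $K\preceq\mathbb N$. In Case IV, $K\preceq\emptyset$. By Lemma 9 and Theorem 1, $F\in\operatorname{Op}(X)$ in every case.

**Lemma 11.** *Let $\sigma$ be an operation with $\sigma(0)=0$. It is generated by $F$ and the basic operations:*

- *in Case II, if $\sigma$ is bounded;*
- *in Case III, if $\sigma$ vanishes on $\{x:y(x)\le1\}$ for some $y\in\mathcal L$;*
- *in Case IV, always.*

*Proof.* Put $\sigma_n(x)=\sigma(x)1_{\{|\sigma(x)|\le n|x|_n\}}$, so that $\sigma_n\in\mathcal L$. For each $x$, the value $\sigma_n(x)$ is $0$ or $\sigma(x)$, and it is $\sigma(x)$ for large $n$.

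In Case II we rescale so that $|\sigma|\le1$. In Cases II and IV we put $y=0$. In all three cases, $\sigma=F(y;\sigma_0,\sigma_1,\dots)$. ∎

Let $\tau\in\operatorname{Op}(X)$. If $\tau(0)\ne0$, then $1\in\Sigma$ and we may subtract the constant $\tau(0)$. So in proving that $\tau$ is generated, we may assume $\tau(0)=0$.

### 5.2 Tame measures

We use Theorem 2(a). In Case I, $\tau\in\mathcal L$. In Case IV, Lemma 11 applies directly.

In Case II, $\tau\in\mathcal A$. Then $\tau1_{\{|x|_J>1\}}\in\mathcal L$, and the remainder is bounded.

In Case III, $\tau\in\mathcal L_{\rm loc}$. Then $\tau1_{\{|x|_J\le\delta\}}\in\mathcal L$, and the remainder vanishes where $|x|_J/\delta\le1$.

By Lemma 11, $\Sigma\cup\{F\}$ generates $\operatorname{Op}(X)$.

### 5.3 Wild measures

We use the following theorem of Bartoszyński and Fremlin ([B], [F]; see also [BJ, §2.3]).

> The least size of a cofinal subset of $\ell^1(\mathbb N)_+$, ordered coordinatewise, is $\operatorname{cof}(\mathcal N)$.

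It is often stated for eventual domination. That gives the same cardinal, since one can close a family under changing finitely many entries to rationals. Taking $p$-th powers shows that it also holds for $\ell^p(K)_+$ when $K$ is infinite.

**Upper bound.** Here $K$ is infinite. For $b\in\ell^p(K)_+$ and $s\ge0$, put
$$\Phi_b(s)=\inf\{2^{-k}b_k+s:\ k\in K,\ 2^{-k}b_k+s<2^{-k}\}\in[0,\infty].$$
This function is nondecreasing, hence Borel. For real $h\ge0$,
$$h\le\Phi_b(s)\iff h\wedge2^{-k}\le2^{-k}b_k+s\ \text{ for all }k\in K.\tag{5}$$
Let $\phi_b(s)=\Phi_b(s)$ if $s>0$ and $\Phi_b(s)<\infty$, and let $\phi_b(s)=0$ for all other real $s$. By (5) and Theorem 1, $\phi_b\in\operatorname{Op}(X)$.

For all but finitely many $k\in K$ we have $b_k<1/2$, and then $\Phi_b<2^{-k}$ on $[0,2^{-k-1}]$. This has three consequences:

- $\Phi_b$ is finite on some interval $[0,\delta]$ with $\delta>0$;
- $\Phi_b$ is finite everywhere if $K$ is unbounded below;
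- $\Phi_b(0)=0$ if $K$ is unbounded above.

Fix a cofinal set $W\subseteq\ell^p(K)_+$ of size $\operatorname{cof}(\mathcal N)$. We claim that $\Sigma\cup\{F\}\cup\{\phi_b:b\in W\}$ generates $\operatorname{Op}(X)$.

By Theorem 1 and cofinality, $\tau$ satisfies $(*)$ with some $J$, $C$ and $b\in W$. Put $s(x)=C|x|_J$. By (5), $|\tau|\le\Phi_b\circ s$. Let
$$E=\{x:\ s(x)>0,\ \Phi_b(s(x))<\infty\}.$$
Then $|\tau1_E|\le\phi_b\circ s$, so $\tau1_E$ is generated, by the domination principle. The remainder $\tau-\tau1_E$ is zero in Case I. It is bounded by $\Phi_b(0)<\infty$ in Case II. It vanishes where $s/\delta\le1$ in Case III. Lemma 11 now proves the claim.

**Lower bound.** Let $\mathcal G$ be any generating set of $\operatorname{Op}(X)$. For each $\gamma\in\mathcal G$ choose a witness $b^\gamma\in\ell^p(K)_+$. Let $V$ be the set of finite sums of these witnesses, allowing repetitions and the empty sum. Then $|V|\le|\mathcal G|+\aleph_0$.

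We claim that every unary operation generated by $\mathcal G$ has a witness in $V$. The identity has the witness $0$. Let $\gamma\in\mathcal G$ satisfy $(*)$ with $b^\gamma$, $J$ and an integer $C\ge1$. Then
$$|\gamma(y)|\wedge2^{-k}\le2^{-k}b_k^\gamma+C\sum_{j\in J}\big(|y_j|\wedge2^{-k}\big).$$
Indeed, this is trivial if $|y_j|>2^{-k}$ for some $j\in J$, and it is $(*)$ otherwise. So if unary operations $\sigma_i$ have witnesses $b^i\in V$, then $\gamma((\sigma_i)_i)$ has the witness $b^\gamma+C\sum_{j\in J}b^j\in V$. This proves the claim. The point is that only finitely many arguments of $\gamma$ affect the witness.

Apply the claim to the operations $\tau_a$ of Lemma 10. By (3), the family
$$\{(b_{k_n}+C2^{-n})_n:\ b\in V,\ C\in\mathbb N\}\subseteq\ell^p_+$$
dominates every $a\in\ell^p_+$ with entries at most $1$. It is closed under positive integer multiples, so it is cofinal. Hence $\operatorname{cof}(\mathcal N)\le|\mathcal G|+\aleph_0$. Since $\operatorname{cof}(\mathcal N)$ is uncountable, $|\mathcal G|\ge\operatorname{cof}(\mathcal N)$.

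### 5.4 The case $p=\infty$

If $\operatorname{Op}(X)=\mathcal M$, use the operation $F$ of Case IV. Otherwise $\operatorname{Op}(X)=\mathcal B$, and we use
$$S(y;x_0,x_1,\dots)=x_{\lfloor|y|\rfloor},$$
which belongs to $\mathcal B$.

Let $\tau\in\mathcal B$. For a finite sequence $w=(w_0,\dots,w_{n-1})$ in $\mathbb N$, put
$$P_w=\{x:\lfloor|x_j|\rfloor=w_j\text{ for all }j<n\},\qquad\tau_w=\tau1_{P_w}.$$
Then $\tau_w=S(x_n;\tau_{w0},\tau_{w1},\dots)$, where $wi$ denotes $w$ followed by $i$.

Suppose $\tau=\tau_\emptyset$ is not generated by $\Sigma\cup\{S\}$. Recursively we find an infinite sequence $w$ such that no $\tau_{w|n}$ is generated. Bounded operations are generated, by the domination principle. So there are $x^n\in P_{w|n}$ with $|\tau(x^n)|>n$. Since $|x^n_j|<w_j+1$ for $n>j$, all the points $x^n$ lie in one box. This contradicts $\tau\in\mathcal B$.

All statements about generators in Theorem 3 are now proved.

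## 6. Equations

For a set $Z$ and a $\sigma$-ideal $\mathcal J$ on $Z$, every operation acts pointwise on $Q=\mathbb R^Z/\mathcal J$. We use the following results [A, §§7–8, Theorem 9.2, Lemma 11.2, Theorem 11.3].

> Dedekind $\sigma$-complete truncated lattice-ordered groups are defined by finitely many equations in $0,+,-,\vee,\bar{\ \cdot\ },T$, all valid in $\mathbb R$. Each such algebra embeds in some $Q$ by a map preserving these operations. If it has an element $1$ with $\bar x=x\wedge1$ for all $x$, then $1$ is a weak unit, and the embedding can be chosen to send it to the constant $1$.

Let $E_0$ consist of these equations together with $x/2+x/2=x$, and also $\bar x=x\wedge1$ if $1\in\Sigma$. Since $Q$ is torsion-free, the embedding also preserves halving. So every model of $E_0$ is a $\Sigma$-subalgebra of some $Q$. As scalar multiplications are basic terms, these models are exactly the Dedekind $\sigma$-complete truncated Riesz spaces, or those with weak unit if $1\in\Sigma$.

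Below, each member of $\mathcal L$ stands for a fixed basic term that defines it. We add equations for whichever of $F$, $S$ and $\phi_b$ were used in Section 5. The recursions follow the pattern of Abbadini's axiom (TS2) for $T$.

**For $F$.** Let $a\triangleright a'$ be $a$ if $a\ne0$, and $a'$ otherwise. This operation lies in $\mathcal L$. Writing $z$ for $F(y;x_0,x_1,\dots)$, impose
$$z=\rho(y,x_0)\triangleright F(y;x_1,x_2,\dots),\tag{6}$$
$$|z|=T\Big(|z|;\ \Big(n\sum_{i<n}|\rho(y,x_i)|\Big)_{n\in\mathbb N}\Big).\tag{7}$$

**For $S$.** Let $c(y,a,a')$ be $a$ if $|y|<1$, and $a'$ otherwise. Then $c\in\mathcal L$. Impose
$$S(y;x_0,x_1,\dots)=c\big(y,\,x_0,\,S(|y|-1;x_1,x_2,\dots)\big).\tag{8}$$

**For $\phi_b$.** For any operation $\gamma$ of nonempty countable arity with $\gamma(0)=0$, the operations
$$d^\gamma_j(x,z)=|z-\gamma(x)|\wedge(|z|+|x_j|)$$
lie in $\mathcal L$. In $\mathbb R$, and hence in every $Q$,
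$$z=\gamma(x)\iff d^\gamma_j(x,z)=0\text{ for all }j.\tag{9}$$
For the unary operation $\gamma=\phi_b$, impose the single equation
$$d^\gamma_0(x,\gamma(x))=0.\tag{10}$$

**Completeness.** All these equations hold in $\mathbb R$. Let $G$ be any model, regarded as a $\Sigma$-subalgebra of some $Q$. We show that its additional operations are the pointwise ones.

For $\phi_b$, this follows from (9) and (10).

For $F$, fix $y,x_0,x_1,\ldots\in G$, and let $z_m=F^G(y;x_m,x_{m+1},\dots)$. Choose representatives in $\mathbb R^Z$. Outside one set in $\mathcal J$, equation (7) holds pointwise for $z_0$, and $z_m=\rho(y,x_m)\triangleright z_{m+1}$ holds for all $m$. Consider such a point. If some $\rho(y,x_m)$ is nonzero there, the recursion shows that $z_0$ is the first nonzero one. If all are zero, (7) gives $z_0=0$.

For $S$, put $y_0=y$, $y_{m+1}=|y_m|-1$ and $z_m=S^G(y_m;x_m,x_{m+1},\dots)$. Outside one set in $\mathcal J$, we have $z_m=c(y_m,x_m,z_{m+1})$ for all $m$. At such a point let $r=\lfloor|y|\rfloor$. Then $|y_m|=|y|-m$ for $m\le r$, so $z_0=\dots=z_r=x_r$.

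Thus $G$ is, in the full signature, a subalgebra of a quotient of a power of $\mathbb R$. So the equations define exactly the variety generated by $\mathbb R$. This completes the proof of Theorem 3(a) and (b).

**Proof of Theorem 3(c).** In the variety generated by $\mathbb R$, the free algebra on $I$ is the algebra of term functions $\mathbb R^I\to\mathbb R$. By Section 5, these are the $I$-ary members of $\operatorname{Op}(X)$.

The algebra $X$ is a subalgebra of some $Q$, so it lies in the variety. If $X\neq0$, it contains a copy of $\mathbb R$. When $1\in X$, take the constants. Otherwise all its operations vanish at $0$, and we take the multiples of a nonzero indicator. So $X$ generates the variety.

Finally, each added operation vanishes at $0$. By (9), its graph in any model is defined by equations between basic terms. It is therefore determined by the $\Sigma$-structure and preserved by every $\Sigma$-homomorphism between models. This gives the full subcategory. ∎

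**Order-theoretic form of the tame varieties.** A model $G$ of $E_0$ is closed under $F$ if and only if every pairwise disjoint sequence of the form $(\rho(y,x_n))_n$ is order bounded in $G$.

Indeed, such a sequence is bounded in absolute value by $|F(y;x_0,x_1,\dots)|$. Conversely, given $y$ and $(x_n)$, let $x_n'$ equal $x_n$ where $\rho(y,x_i)=0$ for all $i<n$, and $0$ elsewhere. This is an operation in $\mathcal L$, so $x'_n\in G$. The elements $\rho(y,x'_n)$ are disjoint. Any bound $g\in G$ for their absolute values dominates $|F(y;x_0,x_1,\dots)|$ in $Q$. So $F(y;x_0,x_1,\dots)\in G$ by (4).

For the class $\mathcal M$ this condition is lateral $\sigma$-completeness, so we recover the epicomplete objects studied in [BH] and [MV]. For $\ell^p$ it says that, for each $y$, the band generated by $y-\bar y$ is laterally $\sigma$-complete.
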